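\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hR}{\mathfrak{h}_{\mathbb{R}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Conditioned Kac-Moody random paths]{Conditioning random paths from Kac-Moody root systems with an arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

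\begin{abstract}
An integrable module of a symmetrizable Kac-Moody algebra and a point $h$ where its character converges define a random Littelmann path. We condition this path to stay in the Weyl chamber until time $\ell$ and prove that its law always converges as $\ell\to\infty$. The limit is the Pitman transform of the random path with parameter $h^{\ast}$, the least dominant element above $h$. No hypothesis on the drift or on the moments is needed. Under a finite variance condition, automatic for modules of finite length, we also give the exact asymptotics of the survival probability. This extends the main theorem of Lecouvey, Lesigne and Peign\'e to every parameter for which the path exists, and proves a conjecture of Despax. The proof rests on a ratio limit theorem for the compact group attached to the walls containing $h^{\ast}$.
\end{abstract}
\maketitle

\section{Introduction}

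This paper determines what becomes of the random paths attached to the representations of a Kac-Moody algebra $\g$ when they are conditioned to stay in the Weyl chamber $\C$, whatever their drift. Such a path $\mathcal{W}$ is a concatenation of independent Littelmann paths taken from the crystal of an integrable module $M$. A path of weight $\gamma$ is drawn with probability proportional to $e^{\la\gamma,h\ra}$, where $h$ is a real point of the Cartan subalgebra. This makes sense exactly when the character $s_M$ of $M$ is finite at $h$.

The subject goes back to O'Connell \cite{OC}, who identified a simple random walk conditioned to stay in a chamber of type $A$ with its image under a transform of Pitman type. That transform was defined for general root systems in \cite{BBO}, and the identification was extended to minuscule representations in \cite{LLP1}. Lecouvey, Lesigne and Peign\'e \cite{LLP2} then treated every irreducible highest weight module of a symmetrizable Kac-Moody algebra of rank $n$, as well as finite direct sums in finite type. Put $\tau_i=e^{-\la\alpha_i,h\ra}$. Their main theorem says that the path started at $\mu$ never leaves $\C$ with probability $e^{-\la\mu,h\ra}s_\mu(h)\prod_{\alpha>0}(1-\tau^{\alpha})^{m_\alpha}$, and that on this event it has the law of its Pitman transform. It assumes $\tau\in]0,1[^n$ in finite and affine types, and $\tau\in]0,\frac1n[^n$ in indefinite type. In particular the drift lies in the interior of $\C$.

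For other drifts the path leaves $\C$ almost surely. One then conditions on the event $E_\ell$ that it stays in $\C$ until time $\ell$, and lets $\ell$ grow. Despax \cite{De} computed the limit for minuscule representations in finite type with zero drift, using the estimates of Denisov and Wachtel \cite{DW}. He conjectured that his result holds for every drift on the boundary of $\C$, and raised the question of drifts outside the open chamber. The probability of $E_\ell$ has also been studied for its own sake. For walks in general cones, its exponential rate is found in \cite{GR}, and sharper results for particular ranges of drifts appear in \cite{DW,Du,NW}. All drifts are covered for Brownian motion in type $A$ \cite{PR}, and for certain lattice walks of types $B_2$, $A_1^d$ and $A_2$ \cite{CMMR,MS,GS}. In finite type with zero drift, the problem is to count the irreducible summands of a tensor power \cite{CEO,La}. The limit laws we shall meet are classified, in finite type, in \cite{LT}.

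\bigskip

Our main result, Theorem \ref{Th_main}, covers all symmetrizable Kac-Moody algebras, all direct sums $M$ of integrable highest weight modules, all starting points, and all $h$ with $s_M(h)<\infty$. Let $h^{\ast}$ be the least dominant element of the form $h+\sum c_j\alpha_j^{\vee}$ with $c_j\geq0$. We prove that \emph{the path conditioned by $E_\ell$ converges in law to the Pitman transform of the path with parameter $h^{\ast}$}. The module $M$ may have infinitely many components, and the steps need not have a first moment. For a drift in the closed chamber we have $h^{\ast}=h$, which gives the theorem of \cite{LLP2} on its whole natural range and proves the conjecture of Despax. For a drift outside $\C$, the limit is in general not the Pitman transform of $\mathcal{W}$ itself.

We also determine the survival probability. Let $I=\{i\mid\la\alpha_i,h^{\ast}\ra=0\}$ and $J=\{j\mid c_j>0\}$. The corresponding root subsystems are finite; let $d_I$ and $d_J$ be their numbers of positive roots. Under a finite variance condition, which always holds in the setting of \cite{LLP2}, we obtain
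\[
\PP^h_\mu(E_\ell)\sim C\,e^{-\la\mu,h\ra}s_\mu(h^{\ast})\left(\frac{s_M(h^{\ast})}{s_M(h)}\right)^{\ell}\ell^{-(d_I+d_J+|J|)/2}.
\]
The explicit constant $C>0$ depends on $\mu$ and $\ell$ only through a class in a finite abelian group. As in \cite{LLP2}, the conditioning bears on the whole continuous trajectory. For non minuscule modules, conditioning at integer times only is a different problem, which we do not solve.

As in \cite{LLP2}, we start from the Weyl-Kac formula and the invariance of characters under the Weyl group. Here they show that, after changing $h$ into $h^{\ast}$, only the walls indexed by $I$ matter. We are left with a problem about tensor powers for a compact group. Commutativity of the tensor product then allows us to dispense with moments.

\bigskip

Section 2 collects what we need on Kac-Moody algebras and describes the domain of convergence of their characters. Section 3 introduces the random paths, the Pitman transform and the element $h^{\ast}$. Section 4 contains the estimates on compact groups, and Section 5 the main theorem. Section 6 discusses the three possible positions of the drift and gives an example. A local limit theorem is proved in the appendix.

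\bigskip

\noindent\textbf{MSC classification:} 05E10, 17B67, 60B15, 60G50, 60J10.

\section{Representations of symmetrizable Kac-Moody algebras}

\subsection{Notation}

Let $A=(a_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix of size $n$, and $\g$ its Kac-Moody algebra \cite{Kac}. We write $\hR$ for the real Cartan subalgebra and $P\subset\hR^{\ast}$ for the weight lattice. The simple roots $\alpha_i$ and coroots $\alpha_i^{\vee}$ satisfy $\la\alpha_j,\alpha_i^{\vee}\ra=a_{ij}$. We denote by $Q$ the root lattice, by $R_+$ the set of positive roots and by $m_\alpha$ their multiplicities. The Weyl group $\W$ is generated by the simple reflections $r_i$ and has signature $\varepsilon$.

For $\gamma\in\hR^{\ast}$, put $\gamma_i=\la\gamma,\alpha_i^{\vee}\ra$. The Weyl chamber is $\C=\{\gamma\mid\gamma_i\geq0\text{ for all }i\}$, and $P_+=P\cap\C$. Fix $\rho\in P$ with $\rho_i=1$ for all $i$. A weight $\kappa\in P_+$ is \emph{nontrivial} if some $\kappa_i$ is positive, and \emph{regular} if all of them are.

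An element $h\in\hR$ is \emph{dominant} if $\la\alpha_i,h\ra\geq0$ for all $i$. We put $I(h)=\{i\mid\la\alpha_i,h\ra=0\}$ and $\tau^{\beta}=e^{-\la\beta,h\ra}$ for $\beta\in Q$. We write $h\leq h'$ when $h'-h\in\sum_i\R_{\geq0}\alpha_i^{\vee}$. For $I\subset\{1,\ldots,n\}$, the symbols $\g_I$, $\W_I$, $Q_I$, $R_I$ and $R_I^+$ refer to the subsystem generated by the $\alpha_i$ with $i\in I$, and $d_I=|R_I^+|$. Finally $\N=\Z_{\geq0}$.

Let $V(\lambda)$ be the irreducible module of highest weight $\lambda\in P_+$ and $s_\lambda$ its character. A series $\sum f_\gamma e^{\gamma}$ is evaluated at a point $z$ as $\sum f_\gamma e^{\la\gamma,z\ra}$. The Weyl-Kac formula reads
\begin{equation}\label{WK}
N_\lambda:=\sum_{w\in\W}\varepsilon(w)e^{w(\lambda+\rho)-\rho}=s_\lambda\prod_{\alpha\in R_+}(1-e^{-\alpha})^{m_\alpha}.
\end{equation}
The only dominant exponent in $N_\lambda$ is $\lambda$. Let $N_\lambda^+$ be the same sum without the signs. Its coefficients are bounded by those of $e^{-\rho}s_{\lambda+\rho}$.

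\begin{lemma}\label{Lem_reg}
Let $\kappa\in P_+$ be nontrivial. Some tensor power of $V(\kappa)$ has a component with regular highest weight. Moreover, for every $i$, two weights of $V(\kappa)$ differ by $\alpha_i$.
\end{lemma}

\begin{proof}
If $\lambda_i>0$, then $V(\lambda)^{\otimes2}$ contains $V(2\lambda-\alpha_i)$, so $V(\lambda)^{\otimes3}$ contains $V(3\lambda-\alpha_i)$. The $j$-th coordinate $3\lambda_j-a_{ji}$ of this weight is positive whenever $\lambda_j>0$ or $a_{ji}<0$. Since $A$ is indecomposable, iteration gives a regular weight. It follows that for each $i$ some weight $\gamma$ of $V(\kappa)$ has $\gamma_i\neq0$. The $\alpha_i$-string through $\gamma$ gives the last assertion.
\end{proof}

\subsection{Littelmann path model}

For each $\kappa\in P_+$, choose a piecewise linear path $\pi_\kappa:[0,1]\to\C$ from $0$ to $\kappa$, with rational turning points. Let $B(\kappa)$ be the crystal it generates under the root operators. We write $\pi_1\otimes\cdots\otimes\pi_\ell$ for the concatenation of $\ell$ paths, parametrized by $[0,\ell]$. The following facts come from \cite{Li1,Li2}; see also \cite[\S\S\,3.3 and 4.3]{LLP2}.

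\begin{theorem}[Littelmann]\label{Th_Lit}\
\begin{enumerate}
\item We have $s_\kappa=\sum_{\pi\in B(\kappa)}e^{\pi(1)}$.
\item We have $s_\mu s_\kappa=\sum s_{\mu+\pi(1)}$, summed over the $\pi\in B(\kappa)$ such that $\mu+\pi$ stays in $\C$.
\item The connected component of $b\in B(\kappa^{(1)})\otimes\cdots\otimes B(\kappa^{(\ell)})$ contains a unique path $\mathfrak{P}(b)$ which stays in $\C$. Its character is $s_\lambda$, where $\lambda=\mathfrak{P}(b)(\ell)$. The path $\mathfrak{P}(b\otimes\pi)$ begins with $\mathfrak{P}(b)$.
\end{enumerate}
\end{theorem}

The map $\mathfrak{P}$ is the \emph{generalized Pitman transform}. By the last property it extends to infinite concatenations.

\subsection{The domain of convergence of the characters}

Put
\[
\Omega=\Big\{h\in\hR\ \Big|\ \sum_{\alpha\in R_+}m_\alpha e^{-\la\alpha,h\ra}<\infty\Big\}.
\]
This convex set is stable under $\W$, because $r_i$ permutes $R_+\setminus\{\alpha_i\}$ and preserves multiplicities. If $h\in\Omega$, only finitely many $\alpha\in R_+$ satisfy $\la\alpha,h\ra\leq0$. By \cite[Proposition 3.12]{Kac}, the orbit of $h$ therefore contains a unique dominant element $h^+$, and $h\leq h^+$. If $x\in\Omega$ is dominant and $I=I(x)$, then $R_I$ is finite, so $\g_I$ is a finite-dimensional semisimple Lie algebra. In this case the product
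\[
D_I=\prod_{\alpha\in R_+\setminus R_I}(1-e^{-\alpha})^{m_\alpha}
\]
converges absolutely at $x$, and $D_I(x)>0$.

Kac and Peterson showed that $\Omega$ is the domain of convergence of the characters up to boundary points; see \cite{KP} and \cite[Proposition 11.10]{Kac}. We need to know that no boundary point occurs, so we give a full proof. The argument for openness is the one used for Hilbert series of finitely generated algebras \cite{An}.

\begin{proposition}\label{Prop_dom}\
\begin{enumerate}
\item For nontrivial $\kappa\in P_+$, we have $s_\kappa(h)<\infty$ if and only if $h\in\Omega$.
\item The set $\Omega$ is open.
\item Assume $\tau\in]0,1[^n$ and put $D(\tau)=\sum_{w}\varepsilon(w)\tau^{\rho-w\rho}$. Then $h\in\Omega$ if and only if $D(t\tau)>0$ for all $t\in[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $x\in\Omega$ be dominant, $I=I(x)$ and $\mathfrak{u}=\bigoplus_{\alpha\in R_+\setminus R_I}\g_{-\alpha}$. Let $V_I(\lambda)$ be the finite-dimensional $\g_I$-module generated by a highest weight vector $v_\lambda$ of $V(\lambda)$. Since $V(\lambda)=U(\mathfrak{u})V_I(\lambda)$, we have
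\begin{equation}\label{Verma}
1\leq e^{-\la\lambda,x\ra}s_\lambda(x)\leq\frac{\dim V_I(\lambda)}{D_I(x)}.
\end{equation}
By $\W$-invariance, every $s_\lambda$ is finite on $\Omega$.

Conversely, suppose $s_\kappa(h)<\infty$. By Lemma \ref{Lem_reg}, $s_\lambda(h)<\infty$ for some regular $\lambda$. Let $(\cdot|\cdot)$ be the standard invariant form. Given $\alpha\in R_+$ and $0\neq f\in\g_{-\alpha}$, choose $e\in\g_\alpha$ with $(e|f)\neq0$. Then $efv_\lambda=(e|f)(\lambda|\alpha)v_\lambda\neq0$. Hence $\dim V(\lambda)_{\lambda-\alpha}\geq m_\alpha$, and $h\in\Omega$.

2. It suffices to show that a dominant $x\in\Omega$ is an interior point. Grade $\mathfrak{u}$ by giving the Chevalley generator $f_i$ degree $0$ for $i\in I$ and degree $1$ otherwise. The part of degree $1$ is the sum of the $\g_I$-modules generated by the $f_j$ with $j\notin I$, so it is finite-dimensional. The subalgebra it generates is stable under every $\mathrm{ad}f_i$, hence equals $\mathfrak{u}$. Let $c_k$ be the character of the part of degree $k$ of $U(\mathfrak{u})$. It is a finite sum, and $c_{k+l}(z)\leq c_k(z)c_l(z)$ for all $z\in\hR$.

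Since $\sum_kc_k(x)=1/D_I(x)$ is finite, we have $c_k(x)<1$ for some $k\geq1$. Then $c_k(z)<1$ for $z$ near $x$, and submultiplicativity gives $\sum_lc_l(z)<\infty$. This sum dominates $\sum_{\alpha\in R_+\setminus R_I}m_\alpha e^{-\la\alpha,z\ra}$, so $z\in\Omega$.

3. The exponents $\rho-w\rho$ are distinct sums of simple roots, so $D$ is holomorphic in the open unit polydisc. By (\ref{WK}), $1/D=\prod(1-\tau^{\alpha})^{-m_\alpha}$. This power series has nonnegative coefficients and converges at $\tau$ exactly when $h\in\Omega$. In that case $D(t\tau)>0$ on $[0,1]$. Conversely, if $D(t\tau)$ does not vanish on $[0,1]$, then by Pringsheim's theorem the series $1/D(t\tau)$ has radius of convergence greater than $1$.
\end{proof}

\section{Random paths and the Pitman transform}

\subsection{Probability distribution on elementary paths}

From now on $M=\bigoplus_{\kappa\in P_+}V(\kappa)^{\oplus a_\kappa}$, with $a_{\kappa^{\circ}}>0$ for some fixed nontrivial weight $\kappa^{\circ}$. The sum may be infinite. In fact the $a_\kappa$ can be any nonnegative real numbers. Put
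\[
s_M=\sum_\kappa a_\kappa s_\kappa=\sum_\gamma K_{\gamma}e^{\gamma},\qquad\Omega_M=\{h\in\hR\mid s_M(h)<\infty\}.
\]
By Proposition \ref{Prop_dom} we have $\Omega_M\subset\Omega$, with equality when $M$ has finitely many components.

Let $B$ be the disjoint union of the $B(\kappa)$ with $a_\kappa>0$. We put $a_\pi=a_\kappa$ for $\pi\in B(\kappa)$, and $a_b=a_{\pi_1}\cdots a_{\pi_\ell}$ for $b=\pi_1\otimes\cdots\otimes\pi_\ell$. Given $h\in\Omega_M$ and $\mu\in P_+$, let $\PP^h_\mu$ be the probability under which $X_1,X_2,\ldots$ are independent elements of $B$ with law
\[
\PP^h_\mu(X_k=\pi)=\frac{a_\pi e^{\la\pi(1),h\ra}}{s_M(h)},
\]
and $\mathcal{W}=\mu+X_1\otimes X_2\otimes\cdots$. We are interested in the events
\[
E_\ell=(\mathcal{W}(t)\in\C\text{ for all }t\in[0,\ell]),\qquad E=\bigcap_{\ell}E_\ell.
\]
Each $E_\ell$ has positive probability, as one sees by taking all the steps equal to $\pi_{\kappa^{\circ}}$. Let $f^\ell_{\lambda/\mu}$ be the coefficient of $s_\lambda$ in $s_\mu s_M^{\ell}$. Assertion 2 of Theorem \ref{Th_Lit} gives
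\begin{equation}\label{defZ}
\PP^h_\mu(E_\ell)=\frac{e^{-\la\mu,h\ra}}{s_M(h)^{\ell}}Z_\ell(\mu),\quad\text{where}\quad Z_\ell(\mu)=\sum_{\lambda\in P_+}f^\ell_{\lambda/\mu}e^{\la\lambda,h\ra}.
\end{equation}

\noindent\textbf{Remark:} Suppose that the drift $\EE(X_1(1))$ exists. Pairing each weight $\gamma$ with $r_i\gamma$ and using Lemma \ref{Lem_reg}, one sees that its $i$-th coordinate has the sign of $\la\alpha_i,h\ra$. So the drift lies in $\C$ if and only if $h$ is dominant.

\subsection{The law of the Pitman transform}

For $b\in B^{\otimes k}$ put
\begin{equation}\label{defQ}
\QQ^h_\mu(X_1\otimes\cdots\otimes X_k=b)=a_b\frac{s_{\mu+b(k)}(h)}{s_\mu(h)s_M(h)^k}
\end{equation}
if $\mu+b$ stays in $\C$, and $0$ otherwise. By Assertion 2 of Theorem \ref{Th_Lit}, this defines a probability on infinite paths. It depends only on the orbit $\W h$. Under $\QQ^h_\mu$, the sequence $(\mathcal{W}(k))_{k\geq0}$ is a Markov chain with transitions $f^1_{\lambda/\nu}\,s_\lambda(h)/(s_\nu(h)s_M(h))$. The next statement is the computation of \cite[\S\,4.3]{LLP2}, which is valid for every $h$.

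\begin{proposition}
Under $\PP^h_0$, the path $\mathfrak{P}(\mathcal{W})$ has law $\QQ^h_0$. More generally, let $X_0\in B(\mu)$ be independent of the other $X_k$, with law proportional to $e^{\la\pi(1),h\ra}$. Then $\mathfrak{P}(X_0\otimes X_1\otimes\cdots)$ is $\pi_\mu$ followed by a path of law $\QQ^h_\mu$.
\end{proposition}

\begin{proof}
The transform of $X_0\otimes\cdots\otimes X_k$ equals a given path $\pi_\mu\otimes b$ in $\C$ exactly when $X_0\otimes\cdots\otimes X_k$ lies in the component of that path. The weight $a$ is constant on this component, whose character is $s_{\mu+b(k)}$. Summing over the component gives (\ref{defQ}). The first assertion is the case where $\pi_\mu$ is the constant path $0$.
\end{proof}

\subsection{The retraction of the parameter}

For $z\in\Omega_M$, put
\[
z^{(i)}=\tfrac12(z+r_iz)=z-\tfrac12\la\alpha_i,z\ra\alpha_i^{\vee}.
\]
Since $s_M(z)=s_M(r_iz)$, we have
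\[
s_M(z)-s_M(z^{(i)})=\frac12\sum_\gamma K_\gamma\big(e^{\la\gamma,z\ra/2}-e^{\la\gamma,r_iz\ra/2}\big)^2.
\]
By Lemma \ref{Lem_reg}, this shows that
\begin{equation}\label{strict}
s_M(z^{(i)})<s_M(z)\quad\text{whenever }\la\alpha_i,z\ra\neq0.
\end{equation}
In finite type, the element $h^{\ast}$ of the next lemma is the Langlands retraction of $h$; see \cite{Dr}. In type $A$ it corresponds to the stable partition of the drift used in \cite{PR}.

\begin{lemma}\label{Lem_ret}
Let $h\in\Omega_M$. Among the dominant elements $x\geq h$ there is a least one, denoted by $h^{\ast}$. It satisfies $s_M(h^{\ast})\leq s_M(h)$, with equality if and only if $h$ is dominant. Moreover
\[
h^{\ast}-h=\sum_{j\in J}c_j\alpha_j^{\vee}\quad\text{with }c_j>0\text{ and }J\subset I(h^{\ast}).
\]
\end{lemma}

\begin{proof}
Start from $z=h$ and let $i$ run periodically through $1,\ldots,n$. At each step, replace $z$ by $z^{(i)}$ if $\la\alpha_i,z\ra<0$. This produces a nondecreasing sequence.

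Let $x$ be dominant with $x-z=\sum t_j\alpha_j^{\vee}$ and all $t_j\geq0$. Then $0\leq\la\alpha_i,x\ra\leq\la\alpha_i,z\ra+2t_i$, so $z^{(i)}\leq x$. The sequence is therefore bounded by every dominant $x\geq h$, for instance by $h^+$, and it converges. After a step with index $i$ we have $\la\alpha_i,z\ra\geq0$. So the limit $h^{\ast}$ is dominant, and it is the least dominant element above $h$.

The assertion on $s_M$ follows from (\ref{strict}) and Fatou's lemma. Finally, if $c_j>0$ and $\la\alpha_j,h^{\ast}\ra>0$, then $h^{\ast}-\epsilon\alpha_j^{\vee}$ is dominant and lies above $h$ for small $\epsilon>0$. This contradicts minimality.
\end{proof}

\section{Tensor powers for a compact group}\label{Sec_comp}

\subsection{Mixtures of characters}

In this section $R_I$ is a finite root system and $G$ is the corresponding simply connected compact group. Its maximal torus is $T=\mathfrak{t}/\bigoplus_{i\in I}2\pi\Z\alpha_i^{\vee}$, where $\mathfrak{t}=\bigoplus_{i\in I}\R\alpha_i^{\vee}$. Integrals over tori are taken with respect to the Haar probability. We identify the weight lattice with $\Z^I$ and the dominant weights with $\N^I$, put $\rho_I=(1,\ldots,1)$, and fix a $\W_I$-invariant Euclidean norm on $\R^I$. The case $I=\emptyset$ is allowed, and all statements are then trivial.

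For $\eta\in\N^I$, let $\chi_\eta$ be the character of the irreducible module $V_I(\eta)$, let $\dim\eta$ be its dimension, and put $\xi_\eta=\chi_\eta/\dim\eta$. Put $\Delta(\theta)=\prod_{\alpha\in R_I^+}(1-e^{-\ii\la\alpha,\theta\ra})$, where $\ii^2=-1$. The coefficient of $\chi_\eta$ in a continuous $\W_I$-invariant function $f$ on $T$ is
\begin{equation}\label{coef}
[f]_\eta=\int_Tf(\theta)\Delta(\theta)e^{-\ii\la\eta,\theta\ra}=\frac1{|\W_I|}\int_Tf\,\overline{\chi_\eta}\,|\Delta|^2.
\end{equation}
For $K\subset I$, we write $T_K\subset T$, $\Delta_K$, $\chi^K$ and $\dim_K$ for the same objects attached to $R_K$.

A \emph{mixture} is a convex combination, possibly infinite, of the $\xi_\eta$. Products of mixtures are mixtures. We fix a mixture $\varphi$ and write $\varphi^{\ell}=\sum_\eta\pp_\ell(\eta)\xi_\eta$. The function $\varphi$ is the characteristic function of a random vector $Y\in\Z^I$ whose law is $\W_I$-invariant. Let $\gamma^{\circ}$ be a possible value of $Y$, and let $\LL$ be the group generated by the differences of its possible values. \emph{We assume that $Q_I\subset\LL$.} The index $m=[\Z^I:\LL]$ is then finite.

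We also fix $J\subset I$ and $y=\sum_{j\in J}c_j\alpha_j^{\vee}$ with $c_j>0$, and we put
\[
\Lambda(f)=\sum_{\eta\in\N^I}[f]_\eta\,e^{-\la\eta,y\ra},\qquad L_\ell(\zeta)=\Lambda(\xi_\zeta\varphi^{\ell}),\qquad\sigma=\frac{d_I+d_J+|J|}{2}.
\]
Every mixture $f$ satisfies $0<\Lambda(f)\leq1$.

By \cite{PRV}, for a finite-dimensional $G$-module $V$, the multiplicity of $V_I(\zeta+\gamma)$ in $V_I(\zeta)\otimes V$ is
\begin{equation}\label{PRV}
\dim\{v\in V_\gamma\mid e_i^{\zeta_i+1}v=0\text{ for all }i\in I\}.
\end{equation}
It is at most $\dim V_\gamma$, and it equals $1$ when $V=V_I(\gamma)$. Hence, for every mixture $f$,
\begin{equation}\label{Harnack}
e^{-\la\eta,y\ra}\Lambda(f)\leq\Lambda(\chi_\eta f)\leq\omega(\eta)\Lambda(f),\qquad\omega(\eta):=\sum_\gamma\dim V_I(\eta)_\gamma\,e^{-\la\gamma,y\ra}.
\end{equation}
The weights of $V_I(\eta)$ have mean zero, so $\omega(\eta)\geq\dim\eta$ by Jensen's inequality.

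The following local limit theorem is a variant of a result of Biane \cite{Bi}. Its proof is in the appendix.

\begin{proposition}\label{Prop_LLT}
Assume $\EE|Y|^2<\infty$. There are a constant $C_0>0$ and a positive definite quadratic form $q^{\ast}$ on $\R^I$ with the following property. For each $\zeta\in\N^I$, the coefficient $[\xi_\zeta\varphi^{\ell}]_\eta$ vanishes unless $\eta\in\zeta+\ell\gamma^{\circ}+\LL$. Uniformly over the $\eta\in\N^I$ in this class,
\[
[\xi_\zeta\varphi^{\ell}]_\eta=\ell^{-d_I-|I|/2}\dim\eta\,\big(C_0e^{-q^{\ast}(\eta+\rho_I)/2\ell}+o(1)\big).
\]
Moreover $\int_{T_J}|\varphi|^{\ell}|\Delta_J|=O(\ell^{-(d_J+|J|)/2})$.
\end{proposition}

\subsection{The case of finite variance}

Write the elements of $\Z^I$ as pairs $(\nu,\nu')\in\Z^J\times\Z^{I\setminus J}$, and let $\mathrm{pr}$ be the projection onto the first factor. Put
\[
\LL'=\{\nu'\mid(0,\nu')\in\LL\},\qquad\Pi(v)=\prod_{\alpha\in R_I^+\setminus R_J}\frac{\la(0,v),\alpha^{\vee}\ra}{\la\rho_I,\alpha^{\vee}\ra}.
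\]
When $Y$ has finite variance, we define a function $\Theta$ on the finite group $\Z^I/\LL$ by
\begin{equation}\label{Theta}
\Theta(\zeta)=\frac{C_0}{[\Z^{I\setminus J}:\LL']}\int_{\R_{\geq0}^{I\setminus J}}\Pi(v)e^{-q^{\ast}(0,v)/2}dv\sum_{\nu\in\N^J\cap\,\mathrm{pr}(\zeta+\LL)}\dim_J\nu\ e^{-\la\nu,y\ra}.
\end{equation}
The integral is $1$ if $J=I$, and the sum is $1$ if $J=\emptyset$. All values of $\Theta$ are finite and positive, since $\Pi>0$ on the open orthant and $\LL$ has finite index.

\begin{proposition}\label{Prop_var}
If $\EE|Y|^2<\infty$, then $L_\ell(\zeta)\sim\Theta(\zeta+\ell\gamma^{\circ})\,\ell^{-\sigma}$ for every $\zeta\in\N^I$.
\end{proposition}

\begin{proof}
Let $u_\ell$ be the supremum of $\Lambda(f\varphi^{\ell})$ over all mixtures $f$. This sequence is nonincreasing. We denote it by $u^0_\ell$ when $y$ is replaced by $0$.

\emph{Step 1: the contribution of large weights.} For a simple group, the trace of the Casimir element shows that the mean of $|\gamma|^2$ over the weights of $V_I(\eta)$ is
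\[
\frac{|I|}{\dim G}\big(|\eta+\rho_I|^2-|\rho_I|^2\big).
\]
Summing over the simple factors, this mean is at least $c|\eta|^2$ in general, with $c>0$. The vector $Y$ is centered because its law is $\W_I$-invariant. Therefore
\begin{equation}\label{Cheb}
c\sum_\eta\pp_k(\eta)|\eta|^2\leq k\,\EE|Y|^2.
\end{equation}
Let $\ell\geq2$, $k=\lfloor\ell/2\rfloor$, $t>0$ and $t\geq3|\zeta|$. Expand
\[
\xi_\zeta\varphi^{\ell}=\sum_{\eta',\eta''}\pp_k(\eta')\pp_{\ell-k}(\eta'')\,\xi_\zeta\xi_{\eta'}\xi_{\eta''}.
\]
A component $\eta$ of $\xi_\zeta\xi_{\eta'}\xi_{\eta''}$ satisfies $|\eta|\leq|\zeta|+|\eta'|+|\eta''|$. So $|\eta|>t\sqrt\ell$ forces $|\eta'|$ or $|\eta''|$ to exceed $t\sqrt\ell/3$. Fix the large one and sum over the other: the functional $\Lambda$ then gives at most $u_k$. By (\ref{Cheb}) and Markov's inequality,
\begin{equation}\label{tail}
\sum_{|\eta|>t\sqrt\ell}[\xi_\zeta\varphi^{\ell}]_\eta\,e^{-\la\eta,y\ra}\leq Ct^{-2}u_{\lfloor\ell/2\rfloor},
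\end{equation}
where $C$ depends only on $\varphi$.

\emph{Step 2: we have $u^0_\ell=O(\ell^{-d_I/2})$.} For $y=0$ we have $\omega(\eta)=\dim\eta$, so (\ref{Harnack}) gives $u^0_\ell=\sum_\eta[\varphi^{\ell}]_\eta$. By Proposition \ref{Prop_LLT} and the Weyl dimension formula, the terms with $|\eta|\leq t\sqrt\ell$ add up to at most $C_t\ell^{-d_I/2}$. With (\ref{tail}), this gives
\[
u^0_\ell\leq C_t\ell^{-d_I/2}+Ct^{-2}u^0_{\lfloor\ell/2\rfloor}.
\]
Choose $t$ so that $Ct^{-2}3^{d_I/2}\leq\frac12$. Since $\lfloor\ell/2\rfloor\geq\ell/3$, induction shows that $\ell^{d_I/2}u^0_\ell$ is bounded.

\emph{Step 3: we have $u_\ell=O(\ell^{-\sigma})$.} Dropping the conditions with $i\notin J$ in (\ref{PRV}) can only increase the dimension, and it yields the multiplicities for the root system $R_J$. Hence, for every $\eta\in\N^I$,
\begin{align*}
\Lambda(\chi_\eta\varphi^k)&\leq\sum_{\nu\in\N^J}\frac{e^{-\la\nu,y\ra}}{|\W_J|}\int_{T_J}\chi^J_{\mathrm{pr}(\eta)}\,\varphi^k\,\overline{\chi^J_\nu}\,|\Delta_J|^2\\
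&\leq\sum_{\nu\in\N^J}\dim_J\nu\ e^{-\la\nu,y\ra}\int_{T_J}|\varphi|^k|\Delta_J|.
\end{align*}
Here we used $|\chi^J_{\mathrm{pr}(\eta)}\Delta_J|\leq|\W_J|$, which follows from the Weyl character formula. The last bound is $O(k^{-(d_J+|J|)/2})$, uniformly in $\eta$. For any mixture $f$, we thus obtain
\[
\Lambda(f\varphi^{2k})=\sum_\eta[f\varphi^k]_\eta\,\Lambda(\chi_\eta\varphi^k)\leq C'u^0_k\,k^{-(d_J+|J|)/2}.
\]
Step 2 and the monotonicity of $u_\ell$ give the claim.

\emph{Step 4: summation.} Let $\ell$ tend to infinity in a fixed class modulo $m$, so that $\zeta+\ell\gamma^{\circ}+\LL$ is fixed. Fix $t$, and consider the terms of $L_\ell(\zeta)$ with $\eta=(\nu,\nu')$ and $|\eta|\leq t\sqrt\ell$. In this range the dimension formula gives
\[
\dim\eta\leq C_t\,\ell^{(d_I-d_J)/2}\dim_J\nu.
\]
For fixed $\nu$ it also gives, uniformly in $\nu'$,
\[
\dim\eta=\ell^{(d_I-d_J)/2}\dim_J\nu\,\big(\Pi(\nu'/\sqrt\ell)+o(1)\big).
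\]
The $\nu'$ such that $(\nu,\nu')\in\zeta+\ell\gamma^{\circ}+\LL$ form a coset of $\LL'$ if $\nu\in\mathrm{pr}(\zeta+\ell\gamma^{\circ}+\LL)$, and there are none otherwise. By Proposition \ref{Prop_LLT}, the sum over $\nu'$ is then a Riemann sum, of order
\[
\ell^{-d_I-|I|/2}\,\ell^{(d_I-d_J)/2}\,\ell^{(|I|-|J|)/2}=\ell^{-\sigma}.
\]
Since $\sum_\nu\dim_J\nu\,e^{-\la\nu,y\ra}$ is finite, dominated convergence applies to the sum over $\nu$. So $\ell^{\sigma}$ times the truncated sum converges to the expression (\ref{Theta}) for $\Theta(\zeta+\ell\gamma^{\circ})$, with the integral restricted to $|(0,v)|\leq t$. By (\ref{tail}) and Step 3, the remaining terms contribute $O(t^{-2}\ell^{-\sigma})$. It remains to let $t$ tend to infinity.
\end{proof}

\subsection{A ratio limit theorem}

We now drop the moment assumption. The frequency argument in the next proof is classical in the theory of strong ratio limits; compare \cite{KO}.

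\begin{proposition}\label{Prop_ratio}
Let $\zeta\in\N^I$. As $\ell\to\infty$, the following hold.
\begin{enumerate}
\item $L_\ell(\zeta)^{1/\ell}\to1$.
\item If $k\in\Z$ and $\eta\in\N^I\cap(\zeta+k\gamma^{\circ}+\LL)$, then $L_{\ell-k}(\eta)\sim L_\ell(\zeta)$.
\item Let $F=\sum_\eta F_\eta\chi_\eta$, where $\eta$ runs over $\N^I\cap(\zeta+\LL)$ and $\sum_\eta|F_\eta|\omega(\eta)<\infty$. Then $\Lambda(F\varphi^{\ell})/L_\ell(\zeta)\to F(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Keeping finitely many terms of $\varphi$, we can write $\varphi=(1-\epsilon)\varphi_0+\epsilon\varphi_1$, where $\epsilon\geq0$ is as small as we wish, $\varphi_1$ is a mixture, and $\varphi_0$ is a finite mixture. Since $\LL$ is finitely generated, we can take $\varphi_0$ with the same $\gamma^{\circ}$ and $\LL$ as $\varphi$. Then
\[
1\geq L_\ell(\zeta)\geq(1-\epsilon)^{\ell}\Lambda(\xi_\zeta\varphi_0^{\ell}),
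\]
and Proposition \ref{Prop_var} applies to $\varphi_0$. This proves the assertion. It follows that $\Lambda(f\varphi^{\ell})=e^{-o(\ell)}$ for every mixture $f$.

2. We first show that, for every mixture $f$,
\begin{equation}\label{insert}
\Lambda(f\xi_\eta\varphi^{\ell-k})\sim\Lambda(f\varphi^{\ell})\quad\text{whenever }k\in\Z\text{ and }\eta\in\N^I\cap(k\gamma^{\circ}+\LL).
\end{equation}
Suppose to begin with that $k\geq1$ and $\pp_k(\eta)>0$. Write $\ell=Nk+j$ with $0\leq j<k$. Let $\eta^{(1)},\ldots,\eta^{(N)}$ be independent with law $\pp_k$, and let $H$ be the proportion of them which equal $\eta$. The random variable
\[
\Phi=\Lambda\big(f\varphi^j\xi_{\eta^{(1)}}\cdots\xi_{\eta^{(N)}}\big)\in[0,1]
\]
is a symmetric function of the $\eta^{(a)}$. Therefore
\[
\EE(\Phi)=\Lambda(f\varphi^{\ell}),\qquad\EE(H\Phi)=\EE(\mathbf{1}_{\eta^{(1)}=\eta}\Phi)=\pp_k(\eta)\Lambda(f\xi_\eta\varphi^{\ell-k}).
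\]
For $\delta>0$, Hoeffding's inequality gives
\[
|\EE(H\Phi)-\pp_k(\eta)\EE(\Phi)|\leq\delta\,\EE(\Phi)+2e^{-2N\delta^2}.
\]
Since $\EE(\Phi)=e^{-o(\ell)}$ and $\delta$ is arbitrary, (\ref{insert}) holds in this case.

Now let $\eta\in k\gamma^{\circ}+\LL$ be any dominant weight. Proposition \ref{Prop_LLT}, applied to $\varphi_0$, shows that $\pp_{k'}(\eta)>0$ for all large $k'\equiv k\pmod m$. Take first $\eta=0$ and two consecutive large multiples of $m$. The case already treated then gives $\Lambda(f\varphi^{\ell-m})\sim\Lambda(f\varphi^{\ell})$ for every mixture $f$. So we may replace $k$ by $k'$ in (\ref{insert}), which is now proved.

By linearity, (\ref{insert}) remains true when $\xi_\eta$ is replaced by a finite mixture of weights in $k\gamma^{\circ}+\LL$. Let $\eta$ be as in Assertion 2, and let $\zeta^{\ast}$ be the highest weight of the dual of $V_I(\zeta)$. The components of $\xi_\zeta\xi_{\zeta^{\ast}}$ lie in $Q_I\subset\LL$. Those of $\xi_\eta\xi_{\zeta^{\ast}}$ lie in $\eta-\zeta+Q_I\subset k\gamma^{\circ}+\LL$. Hence
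\[
L_{\ell-k}(\eta)\sim\Lambda\big(\xi_\eta(\xi_\zeta\xi_{\zeta^{\ast}})\varphi^{\ell-k}\big)=\Lambda\big(\xi_\zeta(\xi_\eta\xi_{\zeta^{\ast}})\varphi^{\ell-k}\big)\sim L_\ell(\zeta).
\]

3. We have $\Lambda(F\varphi^{\ell})=\sum_\eta F_\eta\Lambda(\chi_\eta\varphi^{\ell})$. By Assertion 2, $\Lambda(\chi_\eta\varphi^{\ell})/L_\ell(\zeta)$ tends to $\dim\eta$. By (\ref{Harnack}),
\[
\Lambda(\chi_\eta\varphi^{\ell})\leq\omega(\eta)\Lambda(\varphi^{\ell})\leq\omega(\eta)\,e^{\la\zeta,y\ra}\dim\zeta\ L_\ell(\zeta).
\]
Dominated convergence gives the limit $\sum_\eta F_\eta\dim\eta=F(0)$.
\end{proof}

\section{Law of the conditioned random path}

\subsection{Reduction to a finite root system}

Fix $h\in\Omega_M$. With the notation of Lemma \ref{Lem_ret}, put
\[
x=h^{\ast},\qquad I=I(x),\qquad y=x-h=\sum_{j\in J}c_j\alpha_j^{\vee}.
\]
As $x\in\Omega$ is dominant, $R_I$ is finite. For $\gamma\in P$, let $\bar\gamma=(\gamma_i)_{i\in I}\in\Z^I$. We apply Section \ref{Sec_comp} to
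\[
\varphi(\theta)=\frac{s_M(x+\ii\theta)}{s_M(x)}.
\]
This is a mixture, because each $V(\kappa)$ is a direct sum of finite-dimensional irreducible $\g_I$-modules on which $x$ acts by scalars. The vector $Y$ is the image in $\Z^I$ of $X_1(1)$ under $\PP^x_0$, and we take $\gamma^{\circ}=\overline{\kappa^{\circ}}$. By Lemma \ref{Lem_reg}, $\LL$ contains $\bar\beta$ for every $\beta\in Q$. In particular it contains $Q_I$.

\begin{lemma}\label{Lem_red}
For every $\mu\in P_+$, we have $Z_\ell(\mu)\sim D_I(x)\,s_\mu(x)\,s_M(x)^{\ell}\,L_\ell(\bar\mu)$.
\end{lemma}

\begin{proof}
Let $g_\ell(\nu)$ be the coefficient of $e^{\nu}$ in $N_\mu s_M^{\ell}$. This product converges absolutely on $\Omega_M$, since $N_\mu^+$ is finite on $\Omega$. By (\ref{WK}) it equals $\sum_\lambda f^\ell_{\lambda/\mu}N_\lambda$. Hence $g_\ell(\lambda)=f^\ell_{\lambda/\mu}$ for $\lambda\in P_+$, and
\[
Z_\ell(\mu)=\sum_{\nu\in P_+}g_\ell(\nu)e^{\la\nu,x\ra}e^{-\la\nu,y\ra}.
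\]

We first extend this sum to all $\nu\in P$ with $\bar\nu\in\N^I$. Each new $\nu$ satisfies $\la\nu,y\ra\geq0$, and $\nu_k<0$ for some $k\notin I$. For such $k$ we have $\la\nu,x\ra\leq\la\nu,x^{(k)}\ra$. So the absolute values of the new terms add up to at most
\[
\sum_{k\notin I}N_\mu^+(x^{(k)})\,s_M(x^{(k)})^{\ell}.
\]
By (\ref{strict}), this is $O(e^{-c\ell}s_M(x)^{\ell})$ for some $c>0$.

Next put $F(\theta)=D_I(x+\ii\theta)\,s_\mu(x+\ii\theta)$. This continuous function on $T$ is $\W_I$-invariant, because $\W_I$ fixes $x$ and permutes $R_+\setminus R_I$. By (\ref{WK}) we have $\Delta(\theta)F(\theta)=N_\mu(x+\ii\theta)$. Thus (\ref{coef}) gives, for $\eta\in\N^I$ and $\ell\geq0$,
\begin{equation}\label{coefF}
s_M(x)^{\ell}\,[F\varphi^{\ell}]_\eta=\sum_{\bar\nu=\eta}g_\ell(\nu)e^{\la\nu,x\ra}.
\end{equation}
Since $\la\nu,y\ra$ depends only on $\bar\nu$, we obtain
\begin{equation}\label{Zred}
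Z_\ell(\mu)=s_M(x)^{\ell}\big(\Lambda(F\varphi^{\ell})+O(e^{-c\ell})\big).
\end{equation}

It remains to check that $F$ satisfies the hypotheses of Assertion 3 of Proposition \ref{Prop_ratio}. By (\ref{coefF}) with $\ell=0$, the coefficient $[F]_\eta$ vanishes unless $\eta\in\bar\mu+\LL$. Choose $w\in\W_I$ such that $\la\alpha_i,-wy\ra\geq0$ for all $i\in I$, and put $z=\sum_{i\in I}\alpha_i^{\vee}$. As $\dim\eta$ is a polynomial in $\eta$, we have for every $\epsilon>0$
\[
\omega(\eta)\leq\dim\eta\ e^{\la\eta,-wy\ra}\leq C_\epsilon\,e^{\la\eta,-wy+\epsilon z\ra}.
\]
Now $x-wy=wh$, so (\ref{coefF}) yields
\[
\sum_\eta|[F]_\eta|\,\omega(\eta)\leq C_\epsilon\,N_\mu^+(wh+\epsilon z).
\]
This is finite for small $\epsilon$, because $wh\in\Omega$ and $\Omega$ is open. In particular $\sum[F]_\eta\chi_\eta$ converges uniformly, and its sum is $F$.

We conclude that $\Lambda(F\varphi^{\ell})\sim F(0)L_\ell(\bar\mu)$, where $F(0)=D_I(x)s_\mu(x)>0$. The error in (\ref{Zred}) is negligible by Assertion 1 of Proposition \ref{Prop_ratio}.
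\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Th_main}
Let $h$ be any element of $\hR$ with $s_M(h)<\infty$, and let $\mu\in P_+$. Define $h^{\ast}$ and $J$ as in Lemma \ref{Lem_ret}, and put $I=I(h^{\ast})$.
\begin{enumerate}
\item For every $k$, the law of $(X_1,\ldots,X_k)$ under $\PP^h_\mu(\,\cdot\mid E_\ell)$ converges in total variation, as $\ell\to\infty$, to its law under $\QQ^{h^{\ast}}_\mu$. In other words, the conditioned path converges to the Pitman transform of the random path with parameter $h^{\ast}$.
\item We have
\[
\PP^h_\mu(E_\ell)\sim D_I(h^{\ast})\,e^{-\la\mu,h\ra}s_\mu(h^{\ast})\left(\frac{s_M(h^{\ast})}{s_M(h)}\right)^{\ell}L_\ell(\bar\mu),
\]
where $0<L_\ell(\bar\mu)\leq1$ and $L_\ell(\bar\mu)^{1/\ell}\to1$.
\item Assume that $\la X_1(1),\alpha_i^{\vee}\ra$ has finite variance under $\PP^{h^{\ast}}_\mu$ for each $i\in I$. This always holds when $M$ has finitely many components. Then
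\[
L_\ell(\bar\mu)\sim\Theta\big(\bar\mu+\ell\,\overline{\kappa^{\circ}}\big)\,\ell^{-(d_I+d_J+|J|)/2},
\]
where $\Theta$ is the positive function (\ref{Theta}).
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion 2 follows from (\ref{defZ}), Lemma \ref{Lem_red} and Assertion 1 of Proposition \ref{Prop_ratio}. Assertion 3 is Proposition \ref{Prop_var}. When $M$ has finitely many components, $\Omega_M=\Omega$ is open, so $X_1(1)$ even has exponential moments.

For Assertion 1, take $b\in B^{\otimes k}$ such that $\mu+b$ stays in $\C$, and put $\lambda=\mu+b(k)$. The independence of the steps and (\ref{defZ}) give, for $\ell\geq k$,
\[
\PP^h_\mu(X_1\otimes\cdots\otimes X_k=b\mid E_\ell)=a_b\frac{Z_{\ell-k}(\lambda)}{Z_\ell(\mu)}.
\]
We have $\bar\lambda\in\bar\mu+k\gamma^{\circ}+\LL$, so $L_{\ell-k}(\bar\lambda)\sim L_\ell(\bar\mu)$ by Proposition \ref{Prop_ratio}. By Lemma \ref{Lem_red}, the right-hand side therefore tends to
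\[
a_b\frac{s_\lambda(h^{\ast})}{s_\mu(h^{\ast})s_M(h^{\ast})^k}.
\]
This is (\ref{defQ}) with parameter $h^{\ast}$. These limits add up to $1$, so the convergence holds in total variation by Scheff\'e's lemma.
\end{proof}

\noindent\textbf{Remarks:} 1. The element $h^{\ast}$ and the exponent in Assertion 3 depend neither on $M$ nor on $\mu$.

2. The variance condition cannot be removed from Assertion 3. Take $\g=\mathfrak{sl}_2$ and $h=0$. Every irreducible module has exactly one weight in $\{0,1\}$, so $\PP^0_0(E_\ell)=\PP^0_0(\mathcal{W}(\ell)\in\{0,1\})\leq2\int_T|\varphi|^{\ell}$. If the variance is infinite, then $(1-\varphi(\theta))/\theta^2\to\infty$ at $0$, and this integral is $o(\ell^{-1/2})$. Assertions 1 and 2 remain valid.

\section{Some consequences}

\subsection{Drift in the interior of the chamber}

\begin{corollary}
Let $h\in\Omega_M$ and $\mu\in P_+$. Then $\PP^h_\mu(E)>0$ if and only if $\tau\in]0,1[^n$. In that case $\PP^h_\mu(\,\cdot\mid E)=\QQ^h_\mu$ and
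\[
\PP^h_\mu(E)=e^{-\la\mu,h\ra}s_\mu(h)\prod_{\alpha\in R_+}(1-\tau^{\alpha})^{m_\alpha}.
\]
\end{corollary}

\begin{proof}
If $\tau\in]0,1[^n$, then $h^{\ast}=h$, $I=\emptyset$ and $L_\ell=1$, and we apply Theorem \ref{Th_main}. If $h$ is not dominant, then $s_M(h^{\ast})<s_M(h)$, so $\PP^h_\mu(E_\ell)\to0$. If $\la\alpha_i,h\ra=0$, then $\la\mathcal{W}(\ell),\alpha_i^{\vee}\ra$ is a random walk with symmetric increments, not identically zero. It takes negative values almost surely.
\end{proof}

This is the main theorem of \cite{LLP2}, now for every $M$ and without the restriction $\tau_i<\frac1n$ in indefinite type. When $M$ has finitely many components, the exact range is given by Assertion 3 of Proposition \ref{Prop_dom}. For example, take $n=2$ and $a_{12}=a_{21}=-3$. Then $D(t,t)=1-2t+2t^5-2t^{16}+\cdots$, whose first positive zero is close to $0.55$. The range also contains $]0,1[\times]0,\frac14[$, because in the proof of Proposition \ref{Prop_dom} we have $c_1=4\tau_2$ when $\tau_1=1$.

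\subsection{Drift on the boundary of the chamber}

When $h$ is dominant we have $h^{\ast}=h$ and $J=\emptyset$. Suppose that $M$ has finitely many components. The characters are finite convex functions on the open set $\Omega$, hence continuous. So the probabilities (\ref{defQ}) are continuous in $h$, and Theorem \ref{Th_main} gives the following.

\begin{corollary}
Assume that $M$ has finitely many components and that the drift lies on the boundary of $\C$. Then $\PP^h_\mu(E_\ell)$ is of exact order $\ell^{-d_{I(h)}/2}$, and the path conditioned by $E_\ell$ converges to the Pitman transform of $\mathcal{W}$. This limit is also the limit of the laws $\PP^{h'}_\mu(\,\cdot\mid E)$ when $h'$ tends to $h$ with drift in the interior of $\C$.
\end{corollary}

For a minuscule module of finite type, the elementary paths can be taken to be segments. Then $E_\ell$ is the event that the discrete walk stays in $\C$ until time $\ell$, and the corollary is the statement conjectured in \cite{De}.

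\subsection{Drift outside the chamber}

The Pitman transform of $\mathcal{W}$ has law $\QQ^h_0=\QQ^{h^+}_0$, while the conditioned path tends to $\QQ^{h^{\ast}}_0$. We can say exactly when the two agree.

\begin{corollary}
Let $M=V(\kappa)$ with $\kappa$ nontrivial, and let $h\in\Omega$. Then $\QQ^{h^{\ast}}_0=\QQ^h_0$ if and only if $\la\alpha_i,h^{\ast}\ra=\la\alpha_i,h^+\ra$ for all $i$. If $A$ is not of affine type, this happens if and only if $h$ is dominant.
\end{corollary}

\begin{proof}
For $M=V(\kappa)$, formula (\ref{defQ}) depends on $h$ only through $\tau$, so the condition is sufficient. Conversely, suppose that the two laws agree, and let $V(\lambda)$ be a component of $V(\kappa)^{\otimes k}$. Then $V(N\lambda)$ is a component of $V(\kappa)^{\otimes Nk}$, so
\[
\frac{s_{N\lambda}(h^{\ast})}{s_\kappa(h^{\ast})^{Nk}}=\frac{s_{N\lambda}(h^+)}{s_\kappa(h^+)^{Nk}}.
\]
Take $N$-th roots and let $N\to\infty$. By (\ref{Verma}), $\la\lambda,h^+-h^{\ast}\ra$ depends only on $k$. By Lemma \ref{Lem_reg}, some tensor power contains both $V(2\lambda')$ and $V(2\lambda'-\alpha_i)$, with $\lambda'$ regular. Hence $\la\alpha_i,h^+-h^{\ast}\ra=0$.

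Now $h^+-h^{\ast}=\sum t_j\alpha_j^{\vee}$ with $t_j\geq0$, and the condition reads $\sum_jt_ja_{ji}=0$ for all $i$. If $A$ is not affine, this forces $t=0$ by \cite[Theorem 4.3]{Kac}. Then $s_\kappa(h^{\ast})=s_\kappa(h^+)=s_\kappa(h)$, so $h$ is dominant by Lemma \ref{Lem_ret}. The converse is clear.
\end{proof}

\noindent\textbf{Remark:} The affine exception does occur. In type $A_1^{(1)}$, let the two simple roots take the values $(3t,-2t)$ at $h$, with $t>0$. They take the values $(t,0)$ both at $h^{\ast}=h+t\alpha_2^{\vee}$ and at $h^+=r_1r_2h$.

\subsection{Example: the root system $C_2$}

Here $\alpha_1^{\vee}=(1,-1)$ and $\alpha_2^{\vee}=(0,1)$, and $h=(h_1,h_2)$ is dominant when $h_1\geq h_2\geq0$. The element $h^{\ast}$ is the orthogonal projection of $h$ onto this cone. For every nontrivial finite-dimensional module, the exponent $\sigma=(d_I+d_J+|J|)/2$ takes six values:
\[
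\begin{array}{c|cccccc}
(|I|,|J|)&(0,0)&(1,0)&(1,1)&(2,0)&(2,1)&(2,2)\\\hline
\sigma&0&1/2&3/2&2&3&5
\end{array}
\]
For the four-dimensional module, these are the exponents of the six universality classes found in \cite{CMMR}. They also apply to the paths with nine steps considered in \cite[\S\,6.3]{LLP2}. In the last three columns we have $h^{\ast}=0$, and the conditioned chain has transitions $f^1_{\lambda/\nu}\dim V(\lambda)/(\dim V(\nu)\dim M)$.

\section{Appendix (proof of Proposition \ref{Prop_LLT})}

Let $\Gamma$ be the set of $\theta\in T$ such that $\la\gamma,\theta\ra\in2\pi\Z$ for all $\gamma\in\LL$. It is a subgroup of order $m$. We have $|\varphi|<1$ outside $\Gamma$, and $\varphi(z+\theta)=e^{\ii\la\gamma^{\circ},z\ra}\varphi(\theta)$ for $z\in\Gamma$. The form $q(\theta)=\EE\la Y,\theta\ra^2$ is $\W_I$-invariant and positive definite. Since $Y$ is centered,
\[
\varphi(\theta)=1-\tfrac12q(\theta)+o(|\theta|^2).
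\]
Let $\delta(\theta)$ be the distance from $\theta$ to $\Gamma$. Using $Q_I\subset\LL$ for the second bound, we get
\begin{equation}\label{bounds}
|\varphi(\theta)|\leq e^{-c\,\delta(\theta)^2},\qquad|1-e^{-\ii\la\alpha,\theta\ra}|\leq C\delta(\theta)\quad\text{for }\alpha\in R_I.
\end{equation}
On $T_J$, the function $\delta$ is comparable to the distance to the finite set $\Gamma\cap T_J$. Integrating (\ref{bounds}) over $T_J$ gives the last assertion of the proposition.

All the weights of $\xi_\zeta\varphi^{\ell}$ lie in $\zeta+\ell\gamma^{\circ}+\LL$, which gives the vanishing statement. Let $\eta$ belong to this class. The integrand in the second expression of (\ref{coef}) is then invariant under translation by $\Gamma$. We integrate over a fundamental domain of $\Gamma$ centered at $0$ and substitute $\theta=u/\sqrt\ell$. Put
\[
\varpi(u)=\prod_{\alpha\in R_I^+}\la\alpha,u\ra,\qquad j(\theta)=\prod_{\alpha\in R_I^+}\frac{\sin(\la\alpha,\theta\ra/2)}{\la\alpha,\theta\ra/2},
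\]
and let $du$ be the Lebesgue measure in the basis of simple coroots. We have $|\xi_\eta|\leq1$, $|j|\leq1$ and $j(0)=\xi_\zeta(0)=1$. By (\ref{bounds}) and dominated convergence, uniformly in $\eta$,
\[
\frac{\ell^{d_I+|I|/2}}{\dim\eta}[\xi_\zeta\varphi^{\ell}]_\eta=\frac{m}{|\W_I|(2\pi)^{|I|}}\,\mathcal{I}_\ell(\eta)+o(1),
\]
where
\[
\mathcal{I}_\ell(\eta)=\int_{\mathfrak{t}}e^{-q(u)/2}\,\varpi(u)^2\,j(u/\sqrt\ell)\,\overline{\xi_\eta(u/\sqrt\ell)}\,du.
\]

This integral can be computed exactly for every $\eta\in\N^I$. The Weyl character formula reads
\[
\ii^{d_I}\varpi(\theta)j(\theta)\chi_\eta(\theta)=\sum_{w\in\W_I}\varepsilon(w)e^{\ii\la w(\eta+\rho_I),\theta\ra}.
\]
As $\varpi$ is anti-invariant and $q$ is invariant, we obtain, with $v=(\eta+\rho_I)/\sqrt\ell$,
\[
\mathcal{I}_\ell(\eta)=\frac{|\W_I|\,\ii^{d_I}\ell^{d_I/2}}{\dim\eta}\int_{\mathfrak{t}}e^{-q(u)/2}\varpi(u)e^{-\ii\la v,u\ra}du.
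\]
Let $q^{\ast}$ be the quadratic form dual to $q$. The last integral is $e^{-q^{\ast}(v)/2}$ times an anti-invariant polynomial in $v$ of degree at most $d_I$. Such a polynomial is a constant multiple of $\prod_{\alpha\in R_I^+}\la v,\alpha^{\vee}\ra$. By the dimension formula, this product equals $\ell^{-d_I/2}\dim\eta\prod_{\alpha\in R_I^+}\la\rho_I,\alpha^{\vee}\ra$. Hence $\mathcal{I}_\ell(\eta)=C_1e^{-q^{\ast}(v)/2}$, where $C_1$ depends neither on $\eta$ nor on $\ell$. Taking $\eta=0$ and letting $\ell\to\infty$ shows that $C_1=\int_{\mathfrak{t}}e^{-q/2}\varpi^2du$. The proposition follows, with
\[
C_0=\frac{m}{|\W_I|(2\pi)^{|I|}}\int_{\mathfrak{t}}e^{-q(u)/2}\varpi(u)^2du>0.
\]

\end{document}
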